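\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cG{{\cal G}}\def\cI{{\cal I}}
\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cP{{\cal P}}\def\cS{{\cal S}}
\def\cV{{\cal V}}\def\cW{{\cal W}}
\def\pd{\partial}\def\ii{{\rm i}}\def\e{\epsilon}\def\CC{\mathbb{C}}

\title{\large\bf ON FINITE CONSTRAINT ALGEBRAS\\ FOR DEGENERATE RELATIVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobson and Romano extended general relativity to degenerate metrics by
weakening Ashtekar's vector constraint $\cV_a=0$, at the price of a tower of
secondary constraints. Romano compared this theory with Ashtekar's for triads
of locally constant type. Here the comparison is completed for all smooth
triads, and is then widened to arbitrary replacements of the vector
constraint. Consider any finite, covariant system of local constraints that
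includes the Gauss and scalar constraints, admits the non-degenerate data of
complex general relativity, and closes with regular structure functions. It is
proved that its solutions satisfy $E^a_iE^{bi}\,\cV_c=0$. For real triads,
Ashtekar's theory is therefore the largest extension of this kind. For complex
triads the bound is attained by a new polynomial system with a closed algebra.
It follows that the Jacobson--Romano algebra closes at no finite order,
although its first two orders determine all its smooth solutions. Finally, an
exact solution with real metric shows that the full Jacobson--Romano tower,
which is first class, is not preserved by smooth evolution.

\medskip\noindent PACS: 04.20, 03.50
\end{abstract}

\section{Introduction}

Ashtekar's constraints for general relativity (GR) are polynomial in a
connection and a densitized triad, so they retain their meaning when the triad
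is degenerate \cite{Ash}. Other constraints agree with them for invertible
triads and differ elsewhere. Jacobson and Romano \cite{JR} studied the choice
in which the vector constraint is contracted with the triad. They found that
Poisson brackets (PBs) then generate an infinite, first class family of
secondary constraints. Romano \cite{Rom} expressed these through nested
commutators of the triad vectors. He showed that all but the first are
redundant on open sets where the rank and the surface-forming character of the
triad do not change, and he left the general case open.

Later work has dealt mostly with Ashtekar's extension. Its sectors of constant
degeneracy type were solved locally by Jacobson \cite{Jac} and by Lewandowski
and Wi\'sniewski \cite{LW}. Boundaries between sectors were studied by
Bengtsson and Jacobson \cite{BJ}, following Varadarajan \cite{Var}.
Reisenberger \cite{Rei} derived from the Plebanski action an extension whose
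constraints are stronger than Ashtekar's. To my knowledge, it has not been
determined how much {\it weaker} the constraints can be made.

This paper answers that question for theories that keep the Gauss and scalar
constraints, and it settles Romano's problem for smooth fields along the way.
The main result is that a finite covariant system can close with regular
structure functions only if it enforces the vector constraint wherever the
densitized inverse metric is non-zero. No limit is placed on the number, the
degree, or the differential order of the constraints, and the result is sharp.
We will also see that the infinite tower is no substitute for finite closure.
There are smooth data which satisfy every constraint of the alternative theory
and which evolve off its constraint surface at once.

The distinction between a finite set of equations that fixes the solutions and
a finite set that generates all the constraints is familiar in differential
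algebra. Kolchin \cite{Kol} showed that the radical differential ideal of a
product $uv$ is not finitely generated. The obstruction found below is of the
same nature, with the transverse part of the triad and the vector constraint
as the two factors.

Section 2 collects the equations of the two known extensions. Section 3
classifies their difference for arbitrary smooth triads. Section 4 states the
result on finite constraint algebras and draws its consequences. Section 5
treats evolution, and section 6 lists what remains open. Three appendices
contain the longer calculations.

\section{The two degenerate extensions of GR}

The phase space variables are a complex $SO(3)$ connection $A_a^i$ and a triad
$E^a_i$ of density weight $+1$ on a 3-manifold $\Sigma$, with
$\{E^a_i(x),A_b^j(y)\}=\delta^a_b\delta_i^j\delta^3(x,y)$. All fields are
smooth, and they are complex unless stated otherwise. I will often regard
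$A_a$ and $E^a$ as vectors in $\CC^3$, with the bilinear dot and cross
products. The symbol $E_i$ denotes the spatial vector with components $E^a_i$
in a chart. Put $\cD_a=\pd_a+A_a\times{}$,
$F_{ab}=2\pd_{[a}A_{b]}+A_a\times A_b$, and
$$Q^{ab}\equiv E^a\cdot E^b ,$$
which is the densitized inverse metric. Ashtekar's Gauss, scalar, and vector
constraints are
\begin{equation}
\cG\equiv\cD_aE^a=0,\qquad \cS\equiv(E^a\times E^b)\cdot F_{ab}=0,\qquad
\cV_a\equiv E^b\cdot F_{ab}=0. \label{ash}
\end{equation}
Their smeared forms are written $\cG_\Lambda$, $\cS_N$, and $\cV_{\vec\xi}$.

Lorentzian evolution with lapse density $N$ is
$\dot f\equiv\frac{\ii}{2}\{\cS_N,f\}$, or
\begin{equation}
\dot A_a=\ii NE^b\times F_{ab},\qquad
\dot E^a=\ii\,\cD_b(NE^b\times E^a). \label{evol}
\end{equation}
The PB algebra of (\ref{ash}) is closed \cite{Ash}. In the present notation,
Eqs.~($3c,e,f$) of \cite{Rom} say that $\dot\cG=0$ and
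\begin{subequations}\label{prop}
\begin{align}
\dot\cS&=-2\ii\big[N\pd_a(Q^{ab}\cV_b)+2(\pd_aN)Q^{ab}\cV_b\big],
\label{propS}\\
\dot\cV_a&=\tfrac{\ii}{2}\big[N\pd_a\cS+2(\pd_aN)\cS\big]
+(\text{a multiple of }\cG).\label{propV}
\end{align}
\end{subequations}
We will also need
\begin{equation}
\{\cV_{\vec\xi},A_a\}=\cL_{\vec\xi}A_a-\cD_a(\xi^bA_b),\quad
\{\cV_{\vec\xi},E^a\}=\cL_{\vec\xi}E^a+\xi^bA_b\times E^a-\xi^a\cG .
\label{diff}
\end{equation}
Apart from the last term, this is a diffeomorphism plus a gauge rotation.

The alternative theory \cite{JR} keeps $\cG=\cS=0$ and replaces $\cV_a=0$ by
the weak vector constraint $\cW_i\equiv E^a_i\cV_a=0$. Its secondary
constraints are \cite{Rom}
\begin{equation}
\cW_{ij}\equiv[E_i,E_j]^a\cV_a=0,\qquad
\cW_{ijk}\equiv[E_i,[E_j,E_k]]^a\cV_a=0,\qquad\cdots . \label{tower}
\end{equation}
The commutators are taken in a chart. A change of chart rescales each of them
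and adds multiples of shorter ones. I will call $\cW_i$ together with
(\ref{tower}) the {\it tower}, and the number of indices the {\it order}.

\section{Complete classification: Triads of varying type}

Given a triad, let $\Omega\subset\Sigma$ be the {\it interior} of the set of
points at which the vectors $E_i$ and $[E_i,E_j]$ fail to span the
complexified tangent space. This open set does not depend on the choice of
charts.

\begin{theorem}
For arbitrary smooth fields the following statements hold.
\begin{enumerate}
\item The whole tower vanishes if and only if $\cW_i=\cW_{ij}=0$. This happens
if and only if $\cW_i=0$ everywhere and $\cV_a=0$ outside $\Omega$.
\item If the triad vanishes on $\Omega$, in particular if $\Omega$ is empty,
then the two theories admit the same connections for this triad.
\item If it does not, then any solution of the alternative theory with this
triad can be turned into one with $\cV_a\not\equiv0$ by an arbitrarily small,
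compactly supported change of the connection.
\end{enumerate}
\end{theorem}

Suppose that $\cW_i=\cW_{ij}=0$. On the open set where $\cV_a\neq0$, the triad
vectors and their commutators lie in the kernel of $\cV_a$. That set is
therefore contained in $\Omega$. Suppose next that $\cW_i=0$ and that
$\cV_a=0$ outside $\Omega$. The tower then vanishes outside $\Omega$. The rank
of the triad is locally constant on a dense open subset of $\Omega$, since in
any open set the points of maximal rank form an open set. There we can argue
as in \cite{Rom}. The span of the triad is closed under commutators,
automatically if the rank is 0 or 1, and by the definition of $\Omega$ if the
rank is 2. Every member of the tower is thus a combination of the $\cW_i$ on a
dense subset of $\Omega$, and it vanishes on $\Omega$ by continuity. This
proves statement 1. Statement 2 follows because $\cV_a=0$ wherever $E^a=0$.

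For statement 3, choose a ball in $\Omega$ on which the rank is constant and
equal to 1 or 2. After shrinking it, choose a nowhere vanishing 1-form
$\theta$ on it with $\theta_aE^a_i=0$. Replace $A_a$ by
$A_a+\lambda\theta_a$, where $\lambda$ is a $\CC^3$-valued function supported
in the ball. This leaves $\cG$ unchanged, and it changes $F$ by exactly
$\cD\lambda\wedge\theta+\lambda\,d\theta$. Since
$d\theta(E_i,E_j)=-\theta([E_i,E_j])=0$, the contractions $E^a_iE^b_jF_{ab}$
are unchanged, and so are $\cS$ and $\cW_i$. By statement 1 the new data solve
the alternative theory. At a point where $\lambda=0$, however, $\cV_a$ changes
by $-(E^b\cdot\pd_b\lambda)\theta_a$, and we are free to make this non-zero.
This completes the proof.

The second-order constraint cannot be dispensed with. The data
$$E_i=(\pd_x,\ \pd_y+x\pd_z,\ 0),\qquad
A^i=(z\,dx+x^2dy-x\,dz,\ 0,\ 0)$$
have $\cG=\cS=\cW_i=0$, but $\cV=2(dz-x\,dy)$ and $\cW_{12}=2$.

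\section{Finite constraint algebras: Necessity of the vector constraint}

Theorem 1 concerns solutions. It does not say that the PBs of the constraints
of order at most two are combinations of these same constraints. That stronger
property is the one enjoyed by Ashtekar's algebra. We now ask which extensions
of GR can have it.

By a {\it local function} I mean an entire function, for example a polynomial,
of the components of $A_a$, $E^a$, and finitely many of their derivatives,
with no explicit dependence on the coordinates. Let $\cC_\nu$ be a finite list
of local functions. Let $\cI$ be the set of finite sums of terms
$f\,\pd^\mu\cC_\nu$, where $f$ is a local function and $\mu$ is a multi-index.
Call the system $\cC_\nu=0$ {\it admissible} if:
\begin{enumerate}
\item[(a)] $\cS$ and the components of $\cG$ belong to $\cI$;
\item[(b)] orientation-preserving changes of coordinates take local solutions
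to local solutions;
\item[(c)] every analytic local solution of (\ref{ash}) with $\det E\neq0$ is
a solution;
\item[(d)] $\{\cS_N,\cC_\nu\}=\sum_\mu(\pd^\mu N)K_{\nu\mu}$ with all
$K_{\nu\mu}\in\cI$.
\end{enumerate}
Call it {\it closed} if (d) also holds with $\cS$ replaced by each of the
constraints. This is the meaning of closure with regular structure functions.
As in \cite{Rom}, the algebra is that of the complex phase space, and no
reality conditions are used in closing it.

\begin{theorem}\mbox{}
\begin{enumerate}
\item Every smooth solution of an admissible system satisfies
\begin{equation}
\cG=0,\qquad\cS=0,\qquad Q^{ab}\,\cV_c=0\quad\text{for all }a,b,c.
\label{max}
\end{equation}
\item If the system is also closed and $\cW_i\in\cI$, then every smooth
solution satisfies $\cV_a=0$.
\item There is a closed admissible system of polynomial constraints whose
smooth solutions are exactly those of (\ref{max}).
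\end{enumerate}
\end{theorem}

The proofs are in appendices A and B. The idea behind the first two statements
is as follows. Eq.~(\ref{propS}) puts only the {\it contraction}
$Q^{ab}\cV_b$ in $\cI$. By (\ref{propV}), further PBs with $\cS_N$ act on
$Q^{ab}$ and leave $\cV_b$ alone. They therefore put more and more derivatives
on the triad without putting any on $\cV_b$. If some solution violates
(\ref{max}), the total derivatives of finitely many constraints cannot
reproduce all these terms.

Theorem 2 has three consequences. First, for a real triad $Q^{ab}=0$ implies
$E^a=0$ and hence $\cV_a=0$. So (\ref{max}) reduces to (\ref{ash}), and {\it
for real triads Ashtekar's theory contains every admissible extension of GR}.

Second, {\it the algebra of the alternative theory does not close at any
finite order}. The Gauss and scalar constraints, together with the tower up to
any given order, satisfy (a), (b), and (c). They admit Romano's solution
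$E_i=(\pd_x,\pd_y,0)$, $A^i=(x\,dz,y\,dz,0)$, which has $Q^{xx}\cV_z=-2$.
Condition (d) must therefore fail. The same argument applies to any other
finite list that includes $\cG$ and $\cS$ and has the same smooth solutions.
The collapse found in \cite{Rom} and in Theorem 1 is thus a property of the
solutions which the algebra does not share.

Third, for complex triads the largest admissible extension is not Ashtekar's.
Take a non-zero null vector $m\in\CC^3$, and set $E^x=m$ and $A_z=x\bar m$,
with all other components zero. Then (\ref{max}) holds, while
$\cV_z=-m\cdot\bar m\neq0$. The new extension differs from Ashtekar's only
where $E^a\neq0$ and $Q^{ab}=0$, which is the sector called $(1,0)$ in
\cite{LW}.

\section{Evolution: Failure of the alternative constraints}

One might still accept the whole tower, since it is first class \cite{JR}. All
time derivatives of the constraints then vanish on the initial slice. This
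turns out to be insufficient.

Let $\Sigma=\mathbb{R}\times T^2$, with $y$ and $z$ periodic, and let
$e_1,e_2,e_3$ be the standard internal basis. Choose a smooth real function
$g(x)$ which is positive for $x<0$ and zero for $x\ge0$. Choose a smooth real
function $\alpha(x)$ which is zero for $x\le0$ and has $\alpha'>0$ for $x>0$.
Consider the data
\begin{equation}
E^x=e_1,\quad E^y=g\,e_2,\quad E^z=g\,e_3,\qquad
A_x=A_y=0,\quad A_z=\alpha\,e_1. \label{data}
\end{equation}
For $\alpha=0$ these are the data of \cite{BJ}, which join flat space to a
region of rank one. We have added $\cV=-\alpha'dz$ in that region. The
constraints $\cG=\cS=\cW_i=0$ hold because $g\alpha=g\alpha'=0$. Since
$\Omega=\{x>0\}$, the whole tower vanishes by Theorem 1.

\begin{theorem}
Eqs.~(\ref{evol}) with $N=1$ have exactly one smooth solution for $t\ge0$ with
the data (\ref{data}), and it is unique on every shorter time interval as
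well. Its metric $Q^{ab}$ is real and positive semi-definite. It violates
$\cW_i=0$ at every point with $0<x<t$.
\end{theorem}

Put $n=e_1$ and $m=e_3+\ii e_2$, so that $n\times m=\ii m$, $m\cdot m=0$, and
$m\cdot\bar m=2$. With $g_\pm=g(x\pm t)$, the solution is
\begin{equation}
\begin{aligned}
E^x&=n+\sigma m, & E^y&=\tfrac1{2\ii}(g_-m-g_+\bar m), &
E^z&=\tfrac12(g_-m+g_+\bar m),\\
A_x&=\beta m, & A_y&=0, & A_z&=\alpha n+\gamma m .
\end{aligned}\label{sol}
\end{equation}
Here $\sigma,\beta,\gamma$ are the functions of $(t,x)$ that vanish at $t=0$
and satisfy
\begin{equation}
\dot\sigma=\tfrac{\ii}{2}\alpha g_-,\qquad
\dot\beta=\tfrac12\alpha'g_-,\qquad
\dot\gamma-\gamma'=-\ii\alpha\beta-\alpha'\sigma. \label{quad}
\end{equation}
They are obtained by successive integrations. The functions $\sigma$ and
$\beta$ are supported in $0\le x\le t$, and $\gamma$ is supported in
$x\ge-t$.

To verify (\ref{evol}), consider first $x<-t$. There $A_a=0$ and $E^x=n$, and
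the equations reduce to $\dot E^a=\ii n\times\pd_xE^a$, which (\ref{sol})
satisfies. For $x\ge-t$ we have $g_+=0$, so that $E^y\times E^z=0$,
$F_{xy}=F_{yz}=0$, and
$$E^x\times E^y=\tfrac12g_-m,\qquad E^x\times E^z=\tfrac{\ii}{2}g_-m,\qquad
F_{xz}=\alpha'n+(\gamma'-\ii\alpha\beta)m .$$
The equations for $E^y$, $E^z$, and $A_y$ hold identically. Those for $E^x$,
$A_x$, and $A_z$ are the three equations (\ref{quad}). Uniqueness is proved in
appendix C. Since $\sigma g_+=0$, we find
\begin{equation}
Q^{ab}={\rm diag}(1,\,g_+g_-,\,g_+g_-),\quad \cV=-\alpha'dz,\quad
\cW_i=-\tfrac12\alpha'(x)\,g(x-t)\,m_i ,
\end{equation}
which gives the remaining claims. The transverse triad moves at the speed of
light into a region where $\cV_a$ is non-zero and at rest. At each fixed $x$
the violation vanishes to infinite order at $t=0$, so no finite number of PBs
detects it.

The solution obeys the reality conditions used for degenerate metrics in
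\cite{Jac,LW}, namely that $Q^{ab}$ and $\dot Q^{ab}$ be real. It would be
excluded by the stronger demand that the {\it triad} stay real, and under that
demand the constraints do propagate. To see this, let $\Sigma$ be compact, let
$N$ be real, and allow any smooth gauge rotation to be added to (\ref{evol}).
If $E^a$ is real at all times, the real part of its evolution equation has the
form $\dot E^a=ME^a$, with $M$ a smooth internal matrix. By (\ref{prop}), the
fields $s=\ii\cS/2$ and $\cW=E^a\cV_a$ then obey
$$\dot s=NE^a\cdot\pd_a\cW+\cdots,\qquad \dot\cW=NE^a\pd_as+\cdots,$$
where the omitted terms are linear in $s$ and $\cW$ themselves. This system is
symmetric hyperbolic, so $s$ and $\cW$ remain zero and $\cV_a$ is constant.
The triad changes only by an invertible internal matrix, so $\Omega$ is
constant too. Theorem 1 then gives the whole tower at all times.

\section{Conclusion}

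For every smooth triad, the difference between Ashtekar's extension and the
alternative one is governed by the open set $\Omega$, and two orders of the
tower determine the solutions. Nevertheless, the alternative algebra has no
finite closure, and its constraint surface is not invariant under smooth
evolution with real metric. The first of these defects cannot be cured by
weakening the vector constraint in some other way. Once the Gauss and scalar
constraints are kept, covariance and finite closure force $\cV_a=0$ wherever
$Q^{ab}\neq0$, and they force nothing more.

Two questions lie outside these results. One concerns extensions that also
weaken the scalar constraint, for instance by a factor of $\det E$. The other
concerns triads supported on sets of measure zero, which are mentioned in
\cite{Rom}. A smooth triad of that kind is zero. For distributional triads the
products in (\ref{tower}) would first have to be defined, and I have not
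attempted this.

\appendix
\section*{Appendix A: Derivation of the vector constraint}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

This appendix proves statements 1 and 2 of Theorem 2 by contradiction. Let
$p=(A,E)$ be a smooth solution of an admissible system with $\cV_a\neq0$ at
some point. Then $E^a\neq0$ there. By (b) we may take generic linear
coordinates $(x,y,z)$ centered at that point, so that at the origin
\begin{equation}
\tau\equiv E^x\neq0,\qquad v_z\neq0,\qquad\text{where } v_B\equiv\cV_B .
\end{equation}
The index $B$ runs over $y,z$. If $Q^{ab}\neq0$ at the point, we may also
assume $\tau\cdot\tau\neq0$. Fix constant vectors $u^y,u^z$ that complete
$\tau$ to a basis of $\CC^3$. When $\tau\cdot\tau\neq0$, take them orthonormal
and orthogonal to $\tau$.

\medskip\noindent{\it Degenerate reparametrizations.}
As in \cite{Var,BJ}, we pull back by maps that need not be invertible. For a
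real function $h(x)$ with small values, let $p_h$ have the components
\begin{equation}
h'A_x,\qquad A_B,\qquad E^x,\qquad h'E^B,
\end{equation}
where the fields of $p$ are evaluated at $(h(x),y,z)$. The vector constraint
of $p_h$ has the components $h'^2\cV_x$ and $h'\cV_B$. For fixed
$(h(x),y,z)$, the value of $\cC_\nu(p_h)$ is an entire function of
$h',h'',\ldots$. By (b) it vanishes for all real arguments with $h'>0$, so it
vanishes identically. Hence $p_h$ is a solution for {\it every} $h$. For
$h\equiv0$ we get a field $p_0$ which is independent of $x$ and has
$A_x=E^B=0$. Both right-hand sides of (\ref{evol}) vanish on $p_0$.

\medskip\noindent{\it A non-degenerate solution with the same $p_0$.}
The map $\Psi\mapsto\Psi\tau$ takes the symmetric traceless matrices onto
$\CC^3$. Indeed, if $w$ is orthogonal to its image, then
$w\otimes\tau+\tau\otimes w$ is a multiple of the identity of rank at most
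two, so $w=0$. For $E^x$ near $\tau$ we can therefore choose a symmetric
traceless $\Psi$, analytic in $E^x$ and linear in $F_{yz}$, such that
$\Psi E^x=F_{yz}$. Define $\tilde p$ by $A_x=0$, $E^B=u^B$, and
\begin{equation}
\pd_xE^x=-A_B\times u^B,\qquad\pd_xA_y=\Psi u^z,\qquad\pd_xA_z=-\Psi u^y .
\label{ck}
\end{equation}
As data on $x=0$, take the Taylor series of the fields $E^x$ and $A_B$ of $p$.
This determines $\tilde p$ as a formal power series, with $\tilde p_0=p_0$.

The first equation in (\ref{ck}) is $\cG=0$. The others, with the choice of
$\Psi$, give $F_{ab}=\e_{abc}\Psi E^c$. This is the ansatz of Capovilla, Dell,
and Jacobson \cite{CDJ}, in the form used in \cite{Rei}. It implies
$\cV_a=0$ because $\Psi$ is symmetric, and $\cS=0$ because $\Psi$ is
traceless. If the data are truncated at high order, the Cauchy--Kovalevskaya
theorem gives an analytic non-degenerate solution which agrees with $\tilde p$
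to any prescribed order. By (c) and the preceding paragraph, $\cC_\nu$ and
$\cV_a$ therefore vanish, as formal series, on the reparametrizations of
$\tilde p$ used below.

\medskip\noindent{\it A test for membership in $\cI$.}
We turn differential expressions into polynomials by inserting exponentials,
as in the symbolic method of \cite{GD}. Consider the field
\begin{equation}
P=\tilde p_{\tilde h}+p_h-p_0,\qquad
\tilde h=\e_1e^{k_1x}+\e_2e^{k_2x},\qquad h=\e_3e^{k_3x},
\end{equation}
as a formal series in $\e_1,\e_2,\e_3,y,z$. For a local function $f$ and a
subset $I\subset\{1,2,3\}$, write the coefficient of $\prod_{s\in I}\e_s$ in
$f(P)$ as $[f]_I\exp(\sum_{s\in I}k_sx)$. Then $[f]_I$ is a polynomial in the
$k_s$ with $s\in I$, whose coefficients are series in $y,z$. The derivatives
$\pd_B$ act only on these coefficients, and
\begin{equation}
[f_1f_2]_I=\sum_{J\subset I}[f_1]_J[f_2]_{I\setminus J},\qquad
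[\pd_xf]_I=\Big(\sum_{s\in I}k_s\Big)[f]_I . \label{rules}
\end{equation}
Let $r\ge1$ bound the differential order of the $\cC_\nu$. This is where
finiteness is used. The polynomials $[\cC_\nu]_I$ and $[\cV_a]_I$ have degree
at most $r+1$ in each $k_s$.

At $\e_3=0$ we have $P=\tilde p_{\tilde h}$, and at $\e_1=\e_2=0$ we have
$P=p_h$. Hence $[\cC_\nu]_I=0$ unless $I$ is $13$, $23$, or $123$. The same is
true of $[\cV_a]_I$, except for $I=3$, where at $y=z=0$
\begin{equation}
[\cV_x]_3=0,\qquad[\cV_B]_3=k_3v_B . \label{v3}
\end{equation}

From now on we evaluate all results at $y=z=0$ and $k_3=-k_1-k_2$. Put
$d=2r+2$. For a polynomial in $k_1,k_2$, write $\simeq0$ if it contains no
monomial in which {\it both} exponents exceed $d$.

Let $\cC$ be any $\cC_\nu$ or any of its derivatives in $y$ and $z$. For every
local function $f$,
\begin{equation}
[f\cC]_{123}=[f]_\emptyset[\cC]_{123}+[f]_1[\cC]_{23}+[f]_2[\cC]_{13}
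\simeq0. \label{three}
\end{equation}
The reason is that $[f]_1$ does not contain $k_2$, so the first two terms have
degree at most $d$ in $k_2$. Likewise the last has degree at most $d$ in
$k_1$. After integration by parts, every element of $\cI$ is a sum of such
products $f\cC$ and a total $x$-derivative. The latter contributes nothing, by
(\ref{rules}) and $k_1+k_2+k_3=0$. Thus $[K]_{123}\simeq0$ for all $K\in\cI$.

The expansion of $[f^b\cV_b]_{123}$ contains the three kinds of terms in
(\ref{three}) and one more, coming from (\ref{v3}). We conclude that, for
local functions $f^b$,
\begin{equation}
f^b\cV_b\in\cI\quad\Longrightarrow\quad
(k_1+k_2)\,[f^B]_{12}\,v_B\simeq0 . \label{test}
\end{equation}

\medskip\noindent{\it Proof of statement 1.}
Assume $\tau\cdot\tau\neq0$. By the Leibniz rule, (d) extends to all elements
of $\cI$, and in particular to $\cS$. The coefficient of $\pd_aN$ in
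(\ref{propS}) then gives $Q^{ab}\cV_b\in\cI$. Let $\pd_t$ be the derivation
(\ref{evol}) with $N=1$. It maps $\cI$ into itself by (d), and
$\pd_t\cV_b\in\cI$ by (\ref{propV}). By induction,
\begin{equation}
(\pd_t^{\,j}Q^{ab})\,\cV_b\in\cI\qquad\text{for all }j\ge0. \label{allj}
\end{equation}

The linearization of the equation for $E^B$ about the static solution $p_0$ is
$\delta\dot E^B=\ii E^x\times\pd_x\delta E^B$. It involves no other
perturbation and no transverse derivative. With $T=\ii\tau\times{}$, it
follows that
$$[\pd_t^{\,j}E^B]_\emptyset=0,\qquad
[\pd_t^{\,j}E^B]_s=k_s^{j+1}\,T^ju^B\qquad(s=1,2).$$
The matrix $T$ is antisymmetric, and $T^2u^B=(\tau\cdot\tau)u^B$. Applying the
Leibniz rule to $Q^{zB}=E^z\cdot E^B$, we obtain
\begin{align*}
[\pd_t^{2d}Q^{zB}]_{12}&=k_1k_2\sum_{j=0}^{2d}\binom{2d}{j}(-1)^j
\big(k_1^jk_2^{2d-j}+k_2^jk_1^{2d-j}\big)\,u^z\cdot T^{2d}u^B\\
&=2k_1k_2(k_1-k_2)^{2d}(\tau\cdot\tau)^d\,\delta^{zB}.
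\end{align*}
Since $v_z\neq0$, Eqs.~(\ref{test}) and (\ref{allj}) require
$k_1k_2(k_1+k_2)(k_1-k_2)^{2d}\simeq0$. But the coefficient of
$k_1^{d+2}k_2^{d+1}$ in this polynomial is
$$(-1)^d\left[\binom{2d}{d}-\binom{2d}{d-1}\right]\neq0 .$$
This contradiction shows that $Q^{ab}=0$ wherever $\cV_c\neq0$.

\medskip\noindent{\it Proof of statement 2.}
Now $\tau$ may be null. We first check, as in \cite{Rom}, that $\cI$ contains
the tower. Let $\delta_i$ be the PB with $\cW_i$ for unit smearing field. It
maps $\cI$ into itself, by closure. By (\ref{diff}),
$\{\cV_{\vec\xi},\cW_i\}$ is a combination of $\cW_j$, $\cG$, and their
derivatives, so integration by parts gives $\delta_i\cV_a\in\cI$. By
(\ref{diff}) with $\vec\xi=E_i$, the vector $\delta_iE_j$ equals $[E_i,E_j]$
plus multiples of the triad vectors. For a nested commutator $X$, the Jacobi
identity then shows that $\delta_iX$ equals $[E_i,X]$ plus multiples of nested
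commutators no longer than $X$. All the coefficients are polynomial. By
induction on the length, $X^a\cV_a\in\cI$ for every $X$.

The vector $w=v_Bu^B$ is linearly independent of $\tau$. We can thus fix
indices $i,j,l$ with $\tau_i\neq0$, $\tau_iw_j-\tau_jw_i\neq0$, and
$u^y_l\neq0$. Let $X=[E_i,[E_i,\cdots[E_i,E_j]\cdots]]$, with $d$ copies of
$E_i$ and no sum. The triad vectors of $p_0$ commute and point along $\pd_x$.
Therefore
$$[X^B]_\emptyset=0,\qquad
[X^B]_s=k_s^{d+1}\tau_i^{d-1}(\tau_iu^B_j-\tau_ju^B_i)\qquad(s=1,2).$$
Take $f^b=(\pd_x^dE^y_l)X^b$. Then $f^b\cV_b\in\cI$, while
$$[f^B]_{12}\,v_B
=2(k_1k_2)^{d+1}u^y_l\,\tau_i^{d-1}(\tau_iw_j-\tau_jw_i).$$
This contradicts (\ref{test}), and so $\cV_a=0$ everywhere.

\section*{Appendix B: Construction of the largest extension}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

This appendix proves statement 3 of Theorem 2. In the finite-dimensional space
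of values of $(E^a,\pd_cE^a)$, let $Z$ be the set defined by
\begin{equation}
E\neq0,\qquad Q^{ab}=0,\qquad\pd_cQ^{ab}=0.
\end{equation}
By the Hilbert basis theorem, the ideal of polynomials vanishing on $Z$ has
finitely many generators $\phi_\rho$. We include the $Q^{ab}$ among them. The
constraints of the new extension are
\begin{equation}
\cG=0,\qquad\cS=0,\qquad\phi_\rho\,\cV_a=0. \label{new}
\end{equation}
They imply (\ref{max}). Conversely, suppose that (\ref{max}) holds. On the
open set where $\cV_a\neq0$ we have $E\neq0$ and $Q^{ab}\equiv0$, so all
$\phi_\rho$ vanish there. The two systems thus have the same smooth solutions,
and (a), (b), (c) follow. It remains to prove closure.

Let $\cP$ be the set of combinations of the undifferentiated $\phi_\rho$ whose
coefficients are polynomials in the fields, the smearing fields, and their
derivatives. A polynomial belongs to $\cP$ exactly when it vanishes whenever
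$(E,\pd E)\in Z$, as one sees by expanding it in the other variables. The set
$Z$ is invariant under gauge rotations and changes of coordinates. In view of
(\ref{diff}), this gives
\begin{equation}
\{\cG_\Lambda,\phi_\rho\}\in\cP,\qquad
\{\cV_{\vec\xi},\phi_\rho\}-\xi^c\pd_c\phi_\rho\in\cP
+(\text{terms in }\cG,\ \pd\cG). \label{kin}
\end{equation}

The essential point is that also
\begin{equation}
\{\cS_N,\phi_\rho\}\in\cP. \label{dyn}
\end{equation}
A totally null subspace of $\CC^3$ has dimension at most one. At a point of
$Z$ we therefore have $E^a=Y^am$, with $m$ null and $Y\neq0$. The condition
$\pd_cQ^{ab}=0$ becomes $m\cdot\pd_cE^a=0$. It follows that $\phi_\rho$
vanishes on the whole linear space
$$Z_m=\{E^a\in\CC m,\quad\pd_cE^a\in m^\perp\}.$$
Note that $m\in m^\perp$, that $m^\perp\times m^\perp\subset\CC m$, and that
$m\times\CC^3\subset m^\perp$. At the point in question,
$\Pi^{ba}=NE^b\times E^a$ thus satisfies $\Pi=0$, $\pd\Pi\in\CC m$, and
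$\pd\pd\Pi\in m^\perp$. From $\dot E^a=\ii(\pd_b\Pi^{ba}+A_b\times\Pi^{ba})$
we get $\dot E^a\in\CC m$ and $\pd_c\dot E^a\in m^\perp$. The velocity is
tangent to $Z_m$, so $\dot\phi_\rho=0$ at that point. This proves (\ref{dyn}).

In what follows, ``in $\cI$'' allows coefficients that contain the smearing
fields and their derivatives. The PBs among $\cG$ and $\cS$ are in $\cI$,
because $Q^{ab}\cV_b$ is. By (\ref{propV}), (\ref{kin}), and (\ref{dyn}), so
are the PBs of $\cG_\Lambda$ and $\cS_N$ with $\phi_\rho\cV_a$. The bracket
$\{\cV_{\vec\xi},\phi_\rho\cV_a\}$ is in $\cI$ as well, since its transport
terms combine into $\xi^c\pd_c(\phi_\rho\cV_a)$. Put
$\cK=\int M^a\phi_\rho\cV_a$. Antisymmetry and integration by parts now show
that $\{\cK,\cG\}$, $\{\cK,\cS\}$, and $\{\cK,\cV_b\}$ are in $\cI$.

Finally, $\phi_\rho$ does not contain the connection. Hence
$\{\cK,\phi_\sigma\}$ is given by (\ref{kin}) with $\xi^c=\phi_\rho M^c$, and
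it lies in $\cP$ up to Gauss terms. Both terms of
$$\{\cK,\phi_\sigma\cV_b\}
=\{\cK,\phi_\sigma\}\cV_b+\phi_\sigma\{\cK,\cV_b\}$$
are therefore in $\cI$. The system (\ref{new}) is closed, with polynomial
structure functions.

\section*{Appendix C: Uniqueness of the evolution}

Consider a second smooth solution of (\ref{evol}) on some interval
$0\le t\le t_1$, with $N=1$ and the data (\ref{data}). No symmetry or reality
is assumed for it. Both solutions have $\cG=0$.

In the region $x<-t$ we use symmetric hyperbolicity, which was first
established for Ashtekar's equations in \cite{ILR}. Take as unknowns $A_a$,
$E^a$, $U^a_c=\cD_cE^a$, and $H^a=\frac12\e^{abc}F_{bc}$. Then $\dot A_a$ and
$\dot E^a$ are polynomials in the unknowns. Differentiating (\ref{evol}) and
using the Bianchi identity gives, up to such polynomials,
$$\dot U^a_c=\ii E^b\times\pd_bU^a_c,\qquad
\dot H^a=-\ii E^b\times\pd_bH^a .$$
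The difference of the two solutions thus obeys a linear homogeneous system
whose principal part contains only the triad (\ref{sol}). A smooth complex
rotation about $n$, which multiplies $m$ by $(g_+/g_-)^{1/2}$, makes that
triad real for $x<-t$. After this rotation the matrices
$\pm\ii E^b\times{}$ are hermitian, and the one for $b=x$ has norm one. The
energy estimate on the compact regions $-\ell+t\le x\le-\delta-t$, with
$0<\delta<\ell$, shows that the solutions agree for $x\le-t$.

For $x\ge-t$, let $w$ be the difference of the two pairs $(A,E)$. It obeys
$\dot w=Lw+R$. Here $L$ is the linearization of (\ref{evol}) about
(\ref{sol}), and $R$ is a polynomial in $w$ and $\pd w$ with smooth
coefficients and no constant or linear terms. In this region (\ref{sol}) takes
values in the span of $n$ and $m$. In the ordered basis $(\bar m,n,m)$ the
operator $n\times{}$ is diagonal, and $m\times{}$ is strictly triangular. The
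terms of $L$ without a factor $m$ are
\begin{align*}
\delta\dot E^B&=\ii n\times\pd_x\delta E^B, &
\delta\dot E^x&=\ii\,\cD_B(\delta E^B\times n),\\
\delta\dot A_x&=\ii\,\delta E^z\times F_{xz}, &
\delta\dot A_B&=\ii n\times(\cD_B\delta A_x-\pd_x\delta A_B)
+\ii\,\delta E^b\times F_{Bb},
\end{align*}
where $B=y,z$, and $\cD$ and $F$ belong to the connection $\alpha n\,dz$.
These equations are triangular in the order $E^B,E^x,A_x,A_B$. Ordering the 18
components of $w$ first by internal direction and then by field, we obtain
$$(\pd_t-c_j\pd_x)w_j=\sum_{l<j}L_{jl}w_l+R_j,\qquad c_j\in\{0,\pm1\},$$
with spatial operators $L_{jl}$ of order at most one.

Let $\|\cdot\|_k$ be the spatial $C^k$ norm on the slab $-t\le x\le\ell-t$.
Backward characteristics stay in the slab until they reach $t=0$ or $x=-t$,
where $w$ vanishes with all its spatial derivatives. Integrating along them,
for $j=1,\ldots,18$ in turn, gives
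$\|w_j(t)\|_{18-j}\le C\int_0^t\|R\|_{17}\,dt'$. By the interpolation
inequality for $C^k$ norms and the smoothness of $w$,
$$\|R\|_{17}\le C\|w\|_{18}^2\le C'\|w\|_0\|w\|_{36}\le C''\|w\|_0 .$$
Gronwall's inequality now gives $w=0$ on the slab. Since $\ell$ is arbitrary,
the two solutions coincide.

\end{document}
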